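\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hg}{\operatorname{Hg}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[Galois closure and the kernel of the cup product]{Galois closure, the kernel of the cup product\\ and the Hodge conjecture}
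\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth complex projective variety $X$, let $\rho_k\colon\bigwedge^kH^1(X,\Q)\to H^k(X,\Q)$ be the cup product. We determine the possible kernels of $\rho_2$, and of the holomorphic part of every $\rho_k$, up to replacing the Albanese variety by a large power. They are the subspaces cut out by algebraic cycles, subject for $\rho_2$ to a primitivity condition. All of them occur on varieties with torsion-free nilpotent fundamental group, which we obtain from Galois closures. We deduce that the Hodge conjecture for abelian varieties is equivalent to a realization statement for the kernels of the $\rho_k$. We also describe the Hodge structures occurring as $\ker\rho_2$, and we obtain a stable converse to the Hodge-theoretic restrictions on two-step nilpotent fundamental groups.
\end{abstract}

\maketitle

\section*{Introduction}

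Let $X$ be a smooth projective variety over $\C$. Pulling back along the Albanese map gives homomorphisms
$$
\rho_k\colon \bigwedge^kH^1(X,\Q)\longrightarrow H^k(X,\Q),\qquad
\psi_k\colon \bigwedge^kH^{1,0}(X)\longrightarrow H^{k,0}(X).
$$
The kernel of $\rho_2$ is dual to the second graded piece of the lower central series of $\pi_1(X)$, tensored with $\Q$. By formality it determines the whole nilpotent completion (see \cite{DGMS}, \cite{Morgan}, \cite{ABCKT}). It is a sub-Hodge structure of $\bigwedge^2H^1(X,\Q)$, and one would like to know which sub-Hodge structures arise in this way.

By the Castelnuovo--de Franchis Theorem, the decomposable elements of $\ker\psi_2$ come from fibrations over curves of genus at least two. Other relations are harder to produce. Sommese and Van de Ven \cite{SVdV}, Campana \cite{Campana}, and Carlson and Toledo \cite{CT} constructed varieties with non-abelian nilpotent fundamental group, for which $\ker\rho_2$ is of type $(1,1)$. Non-fibred surfaces with $\ker\psi_2\neq0$ were found among the Lagrangian surfaces of abelian fourfolds by Bogomolov and Tschinkel \cite{BT}, Schoen \cite{Schoen}, and Bastianelli, Pirola and Stoppino \cite{BPS}.

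The last paper also contains a general method, which is our starting point. Suppose that $Z\dashrightarrow T$ is generically finite with full symmetric monodromy, and that $h^{1,0}(T)=h^{k,0}(T)=0$. If $\pi_i$ are the projections from the Galois closure to $Z$, then $\sum_i\pi_i^*\omega$ lies in $\ker\psi_k$ for every $\omega\in\bigwedge^kH^{1,0}(Z)$. This bounds the kernel from below. Fundamental groups of Galois closures of generic projections of surfaces have been studied since the work of Moishezon and Teicher \cite{MT}. Liedtke \cite{Liedtke1,Liedtke2} described a quotient of them by means of a central extension, and Amram, Teicher and Vishne \cite{ATV} found a nilpotent group in the case of a product of elliptic curves.

\medskip
In this paper we show that Galois closures can be used to \emph{prescribe} the kernel, and that their fundamental group can be controlled at the same time.

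Let $A$ be an abelian variety of dimension $g$ with an ample line bundle $L$. We call a graded subspace $W\subset H^*(A,\Q)$ \emph{algebraic} if it is the image of a degree-preserving projector induced by an algebraic cycle on $A\times A$ with rational coefficients. Such a $W$ is a sub-Hodge structure, in general not of Tate type. For $\alpha\in H^{2j}(A,\Q)$ put $\deg_L\alpha=\int_A\alpha\, c_1(L)^{g-j}$, and put $\deg_L\alpha=0$ in odd degrees. We say that $W$ is \emph{$L$-null} if $\deg_L$ vanishes on each of its graded pieces. Finally, with $p_i\colon A^N\to A$ the projections, let
$$
\sigma_N(\alpha):=p_1^*\alpha+\dots+p_N^*\alpha\in H^*(A^N,\Q).
$$

\begin{theorem}\label{main}
Let $W\subset H^{\geq2}(A,\Q)$ be algebraic and $L$-null, and let $n\geq2$. For every sufficiently large $N$ there are a smooth projective variety $X$ of dimension $n$ and a morphism $f\colon X\to A^N$ such that
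\begin{itemize}
\item[(i)] $f^*\colon H^1(A^N,\Q)\to H^1(X,\Q)$ is an isomorphism;
\item[(ii)] in degrees at most $n$, the kernel of $f^*$ is the ideal generated by $\sigma_N(W)$;
\item[(iii)] $\pi_1(X)$ is torsion-free and nilpotent of class at most two.
\end{itemize}
\end{theorem}

By (i), the map $f^*$ in degree $k$ is $\rho_k$. The hypothesis of being $L$-null is mild. The kernel of $\rho_2$ always satisfies it for some polarization (Remark \ref{null}), and any $W$ is isomorphic to the $L\boxtimes L$-null subspace $\{p_1^*w-p_2^*w\}$ of $H^*(A^2,\Q)$.

The hypothesis of being algebraic cannot be dropped for $\rho_2$ or for the $\psi_k$. Say that a subspace $W\subset H^k(A,\Q)$ is \emph{stably realizable} if for some $N\geq1$ there are a compact K\"ahler manifold $X$ and a holomorphic map $f\colon X\to A^N$ such that the kernel of $f^*$ on $H^k(A^N,\Q)$ is $\sigma_N(W)$. We use the same term for subspaces of $H^{k,0}(A)$, with $H^{k,0}$ in place of $H^k$.

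\begin{theorem}\label{char}\
\begin{itemize}
\item[(i)] An $L$-null subspace of $H^2(A,\Q)$ is stably realizable if and only if it is algebraic.
\item[(ii)] For $k\geq 2$, a subspace of $H^{k,0}(A)$ is stably realizable if and only if it is the $(k,0)$-part of an algebraic subspace of $H^k(A,\Q)$.
\end{itemize}
\end{theorem}

One may ask whether Hodge theory alone decides which subspaces are stably realizable. This turns out to be another form of a well-known problem.

\begin{theorem}\label{hodge}
The following statements are equivalent.
\begin{itemize}
\item[(i)] The rational Hodge conjecture holds for all complex abelian varieties.
\item[(ii)] For every $(A,L)$ and every $k\geq2$, each $L$-null sub-Hodge structure of $H^k(A,\Q)$ is stably realizable.
\end{itemize}
\end{theorem}

\medskip
We then turn to nilpotent groups. The first application describes $\ker\rho_2$ as an abstract Hodge structure.

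\begin{corollary}\label{structures}
For a rational Hodge structure $T$ of weight two, the following are equivalent:
\begin{itemize}
\item[(i)] $T\cong\ker\rho_2$ for some smooth projective variety;
\item[(ii)] $T\cong\ker\rho_2$ for a smooth projective surface whose fundamental group is torsion-free and nilpotent of class at most two;
\item[(iii)] $T$ is isomorphic to an algebraic subspace of $H^2(A,\Q)$ for some abelian variety $A$.
\end{itemize}
They hold for every effective polarizable $T$ of CM type. By \cite{KS} they also hold for the rational transcendental lattice of every projective K3 surface.
\end{corollary}

Let $\Gamma$ be a finitely generated torsion-free nilpotent group of class two. Put $H=H^1(\Gamma,\Q)$ and let $W$ be the kernel of $\bigwedge^2H\to H^2(\Gamma,\Q)$. We say that $\Gamma$ is \emph{of Hodge type} if $H$ has a polarized Hodge structure of type $(1,0)+(0,1)$ for which $W$ is a sub-Hodge structure annihilated by the polarization. This condition is necessary for $\Gamma$ to be the fundamental group of a smooth projective variety. Let $Z$ be the kernel of $\Gamma\to H_1(\Gamma,\Q)$, which is central. The \emph{$N$-th central power} $\Gamma^{[N]}$ is the quotient of $\Gamma^N$ by $\{(z_i)\in Z^N\mid z_1\cdots z_N=1\}$.

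\begin{corollary}\label{groups}
If $\Gamma$ is of Hodge type, then for every sufficiently large $N$ the group $\Gamma^{[N]}$ has a subgroup of finite index which is the fundamental group of a smooth projective surface.
\end{corollary}

For some of these groups, \emph{every} compact K\"ahler manifold with that fundamental group has $\ker\psi_2\neq0$ (Proposition \ref{forced}). Thus no construction using only relations of type $(1,1)$ can produce them.

Corollary \ref{groups} uses the Hodge conjecture for abelian varieties of CM type, proved in the recent preprint \cite{CM} (see the account in \cite{Milne}). The assertion on K3 surfaces uses the algebraicity of the Kuga--Satake correspondence, proved in the preprint \cite{KS}. Nothing else in the paper depends on these two works. Our results are stable ones: we do not determine the least admissible $N$.

\medskip
The proof of Theorem \ref{main} has two ingredients. The first is a family of zero-cycles of degree $N$ on $A$ whose trace map kills $W$ and satisfies no other relation in low degrees. The use of traces goes back to Mumford \cite{Mumford0}; see \cite{Voisin} for abelian varieties. We take zero schemes of sections of a vector bundle whose Chern classes encode a projector with kernel $W$, following an idea of Kleiman \cite{Kleiman}. The second ingredient is the Galois closure of this family, obtained by ordering the $N$ points. We prove that its fundamental group is nilpotent, up to a finite group, by moving loops into the fixed locus of a transposition.

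\subsection*{Plan of the paper}
Section 1 contains the necessary conditions in Theorem \ref{char}. In Section 2 we study the covering defined by the sections of a very positive vector bundle, and in Section 3 its Galois closure. In Section 4 we attach such a covering to $W$, and in Section 5 we prove Theorems \ref{main} and \ref{char}. Section 6 deals with nilpotent groups. Theorem \ref{hodge} is proved in Section 7.

\subsection*{Notation}
Varieties are complex and irreducible, and manifolds are connected. Cohomology has rational coefficients unless otherwise indicated. A linear map between cohomology groups is \emph{algebraic} if it is induced by an algebraic cycle with rational coefficients. We write $\Sym$ for the free graded-commutative algebra. A finite scheme is \emph{curvilinear} if its tangent spaces have dimension at most one, and a \emph{double point} is a connected scheme of length two.

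We use the following form of the Lefschetz theorem \cite[Part II, 1.2]{GM}.
\begin{itemize}
\item[(L)] Let $M$ be a smooth variety with a morphism with finite fibers to a projective space. Let $M'$ be the preimage of a general linear subspace of codimension $\dim M-d$, where $d\geq1$. Then $M'$ is smooth and connected, and $\pi_i(M')\to\pi_i(M)$ is bijective for $i<d$ and surjective for $i=d$. In particular $H^j(M)\to H^j(M')$ is injective for $j\leq d$.
\end{itemize}

\section{Algebraic cycles and the cup product}

On an abelian variety the K\"unneth projectors are algebraic, and homological and numerical equivalence agree \cite{Lieberman}. By Jannsen's theorem \cite{Jannsen}, the homological motives of abelian varieties therefore generate a semisimple Tannakian category, with Betti cohomology as a fiber functor. We record what this means for us.

\begin{lemma}\label{semisimple}
Images and inverse images of algebraic subspaces, under algebraic maps between cohomology groups of abelian varieties, are algebraic. So are sums and intersections of algebraic subspaces. If $p\colon W_1\to W_2$ is an algebraic map between algebraic subspaces, there is an algebraic map $s\colon W_2\to W_1$ with $psp=p$.
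\end{lemma}

\begin{proposition}\label{necessary}
Let $f\colon X\to A$ be a holomorphic map from a compact K\"ahler manifold to an abelian variety.
\begin{itemize}
\item[(i)] The kernel of $f^*$ on $H^2(A)$ is algebraic.
\item[(ii)] The kernel of $f^*$ on $H^{k,0}(A)$ is the $(k,0)$-part of an algebraic subspace of $H^k(A)$.
\end{itemize}
\end{proposition}

\begin{proof}
Pullback by a surjective holomorphic map of compact K\"ahler manifolds is injective. Some blow-up of $X$ maps onto a projective desingularization of $f(X)$, so we may assume that $X$ is projective. After multiplying by a projective space, we may also assume that $d=\dim X\geq \max(k,2)$. Let $h$ be an ample class.

(i) Consider on $H^2(X)$ the form
$$
S(x,y)=2\,\frac{(x h^{d-1})(y h^{d-1})}{(h^d)}-(xyh^{d-2}).
$$
By the Hodge--Riemann relations, $S(x,\bar x)$ is definite on each $H^{p,q}$. Hence $S$ is non-degenerate on every sub-Hodge structure, and in particular on $f^*H^2(A)$. So $\ker f^*$ is the kernel of the form $S(f^*x,f^*y)$ on $H^2(A)$. This form is given by an algebraic cycle on $A\times A$, and Lemma \ref{semisimple} applies.

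(ii) For the same reason, the kernel $W$ of the form $(f^*x\, f^*y\, h^{d-k})$ on $H^k(A)$ is algebraic. For $x\in H^{k,0}(A)$ the number $(f^*x\,f^*\bar x\,h^{d-k})$ vanishes only if $f^*x=0$. Thus $W^{k,0}$ is the kernel of $f^*$ on $H^{k,0}(A)$.
\end{proof}

\begin{remark}\label{null}
Let $X$ be projective of dimension $d$, with Albanese variety $A$. The form $(\alpha\beta h^{d-1})$ polarizes $H^1(A)=H^1(X)$ and annihilates $\ker\rho_2$. Every polarization of $H^1(A)$ is proportional to $\deg_L(\alpha\beta)$ for some ample $L$. Hence $\ker\rho_2$ is $L$-null for some $L$.
\end{remark}

The next lemma is standard.

\begin{lemma}\label{cm}
Let $T$ be an effective rational Hodge structure of weight $k\geq1$ with an action of a CM field $K$, such that $\dim_KT=1$. Then $T$ is isomorphic to an algebraic subspace of $H^k(C)$ for an abelian variety $C$ of CM type.
\end{lemma}

\begin{proof}
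For $\tau\colon K\to\C$, let $(p(\tau),k-p(\tau))$ be the type of the $\tau$-eigenline. As $0\leq p\leq k$ and $p(\tau)+p(\bar\tau)=k$, the function $p$ is the sum of the characteristic functions of $k$ CM types of $K$. If $C_1,\dots,C_k$ are the corresponding abelian varieties, then $T\cong H^1(C_1)\otimes_K\dots\otimes_KH^1(C_k)$. This is cut out of a K\"unneth component of $H^k(\prod C_i)$ by an idempotent of $K^{\otimes k}$, which acts algebraically.
\end{proof}

\section{Coverings defined by a vector bundle}\label{coverings}

Let $\Sigma$ and $P$ be smooth projective varieties, with $\dim P=r\geq2$. Let $\cE$ be a vector bundle of rank $r$ on $\Sigma\times P$, and put $V=H^0(\Sigma\times P,\cE)$. In this section and the next we fix an integer $m\geq 2r+2$ and assume the following.
\begin{itemize}
\item[(P$_m$)] For every $s\in\Sigma$ and every finite subscheme $\xi\subset P$ of length at most $m+1$, the restriction $V\to H^0(\cE|_{\{s\}\times\xi})$ is surjective.
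\end{itemize}
Let $\pr(V)$ be the space of lines in $V$ and let $B=\Sigma\times\pr(V)$. For $b=(s,v)\in B$, we denote by $Z_b\subset P$ the zero scheme of $v|_{\{s\}\times P}$. For $\xi$ of length $k\leq m+1$, the points $b=(s,v)$ with $s$ fixed and $\xi\subset Z_b$ form a linear space $\pr_{s,\xi}$ of codimension $rk$ in $\{s\}\times\pr(V)$.

The universal zero scheme $\cZ\subset B\times P$ is a projective bundle over $\Sigma\times P$. It is smooth, it has the same dimension as $B$, and its class is $c_r(\cE\otimes\oo_{\pr(V)}(1))$. Over the open set $B^\circ\subset B$ where $Z_b$ is finite, it is a finite flat covering of degree
$$
N=\int_Pc_r(\cE|_{\{s\}\times P}).
$$
Let $B'\subset B^\circ$ be the open set where $Z_b$ has at least $N-2$ distinct points. For $b\in B'$ the scheme $Z_b$ is curvilinear, because its components are complete intersections of length at most three.

\begin{lemma}\label{general}
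Let $s\in\Sigma$ and let $\xi\subset P$ be curvilinear of length at most $4$, possibly empty. For general $b\in\pr_{s,\xi}$, the scheme $Z_b$ is the disjoint union of $\xi$ and finitely many reduced points.
\end{lemma}

\begin{proof}
If $Z_b$ is not of this form, it contains either a double point disjoint from $\xi$, or a scheme $\xi'\supset\xi$ with the same support and length greater by one. Double points depend on $2r-1$ parameters and impose $2r$ further conditions. The schemes $\xi'$ correspond to hyperplanes in the $r$-dimensional spaces $I_\xi/\mathfrak m_xI_\xi$, for $x\in\xi$. They depend on $r-1$ parameters and impose $r$ further conditions.
\end{proof}

\begin{lemma}\label{codim}
In each $\{s\}\times\pr(V)$, the complement of $B^\circ$ has codimension at least $m$, and the complement of $B'$ has codimension at least $3$.
\end{lemma}

\begin{proof}
Connected curvilinear subschemes of $P$ of length $k$ depend on $rk-(k-1)$ parameters. A scheme of positive dimension contains one of length $m+1$. This gives the first assertion.

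Suppose that $Z_b$ is finite with at most $N-3$ points. If it is curvilinear, it contains a curvilinear subscheme whose components have lengths $k_i\geq2$ with $\sum(k_i-1)=3$. This subscheme has length at most $6$, so the same count gives codimension at least $3$. Otherwise the differential of $v$ has corank at least two at some zero. Since $V$ generates $1$-jets along $P$, this happens in codimension at least $4$.
\end{proof}

Let $\cD$ be the variety of pairs $(b,\zeta)$, where $\zeta\subset Z_b$ is a double point. It is a projective bundle over the variety of pairs $(s,\zeta)$, so it is irreducible of dimension $\dim B-1$.

\begin{lemma}\label{line}
For general $s$ and a general double point $\zeta$, the space $\pr_{s,\zeta}$ contains a line which lies in $B'$.
\end{lemma}

\begin{proof}
It suffices to show that the part of $\cD$ over $B\setminus B'$ has codimension at least two. The part over $B\setminus B^\circ$ has codimension at least $m-2r\geq2$. The pairs for which $Z_b$ has tangent space of dimension at least two at the support of $\zeta$ have codimension two, since they are defined by the non-injectivity of an arbitrary $r\times(r-1)$ matrix. On the remaining pairs the map $\cD\to B$ has finite fibers. Those lying over $B\setminus B'$ thus form a set of dimension at most $\dim B-3=\dim\cD-2$.
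\end{proof}

\section{The Galois closure and its fundamental group}\label{closure}

We now order the points of $Z_b$. Let
$$
Y:=\{(b,x_1,\dots,x_N)\in B'\times P^N\mid x_1+\dots+x_N=[Z_b]\},
$$
with its reduced structure. The group $S_N$ acts on $Y$ with quotient $B'$. Let $\varphi\colon Y\to\Sigma\times P^2$ send $(s,v,x_1,\dots,x_N)$ to $(s,x_1,x_2)$.

\begin{proposition}\label{smooth}
The space $Y$ is smooth and connected, and the stabilizer in $S_N$ of any point is generated by transpositions. The general fiber of $\varphi$ is connected.
\end{proposition}

\begin{proof}
Let $b\in B'$ and let $k_i$ be the lengths of the non-reduced components of $Z_b$. These are curvilinear, so near the $i$-th one the covering $\cZ\to B$ is analytically isomorphic to
$$
u^{k_i}+a_{i,2}u^{k_i-2}+\dots+a_{i,k_i}=0,
$$
where the $a_{i,j}$ are functions on $B$ vanishing at $b$. Their differentials are the components of the Kodaira--Spencer map $T_bB\to T^1_{Z_b}$. On the other hand, $T^1_{Z_b}$ is a quotient of the space of sections of $\cE$ on the non-reduced part of $Z_b$, which has length at most $4$. The Kodaira--Spencer class of the deformation $v+\epsilon v'$ is the class of $v'$. By (P$_m$) the map is onto, so the $a_{i,j}$ are part of a coordinate system.

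It follows that $Y$ is locally the product of a polydisc and of the spaces $\C^{k_i-1}$ of ordered roots. Thus it is smooth, and the stabilizer is $\prod S_{k_i}$.

Now let $\xi$ be empty or consist of two distinct points. By Lemma \ref{general}, the general $Z_b$ with $b\in\pr_{s,\xi}$ is finite and reduced. We claim that the monodromy group of the points of $Z_b\setminus\xi$ over $\pr_{s,\xi}$ is the full symmetric group. It is doubly transitive, because the triples $(b,x,x')$ with $x\neq x'$ in $Z_b\setminus\xi$ form a projective bundle over an open subset of $P^2$. By Lemma \ref{general} some $Z_b$ is reduced except for one double point outside $\xi$. By (P$_m$) and the argument above, the corresponding function $a_{1,2}$ restricts to a local coordinate on $\pr_{s,\xi}$. So the monodromy contains a transposition, and the claim follows.

Every component of $Y$ dominates $B$, so the case $\xi=\emptyset$ shows that $Y$ is connected. The general fiber of $\varphi$ is smooth, and it is finite over $\pr_{s,\xi}\cap B'$ with $\xi=\{x_1,x_2\}$. All its components have dimension $\dim\pr_{s,\xi}$. Hence it is connected as well.
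\end{proof}

Thus $Y$ is the Galois closure of $\cZ\to B$ over $B'$. Put $G=\pi_1(Y)$, and let $K_2$ be the kernel of $\varphi_*\colon G\to\pi_1(\Sigma\times P^2)$. Let $F=\{x_1=x_2\}\subset Y$. It is the fixed locus of the transposition $(12)$, so it is a closed submanifold. The following lemma is the key step.

\begin{lemma}\label{key}
The group $K_2$ is finitely generated. It is contained in the image of $\pi_1(F_0)$, for every connected component $F_0$ of $F$.
\end{lemma}

\begin{proof}
We use Nori's lemma \cite[Lemma 1.5]{Nori}. It concerns a morphism $M\to M'$ of smooth varieties whose general fiber $\Phi$ is connected, and which is smooth at some point of every fiber outside a subset of codimension two in $M'$. It states that $\pi_1(\Phi)\to\pi_1(M)\to\pi_1(M')\to1$ is exact.

If $x_1\neq x_2$, Lemma \ref{general} gives $b\in\pr_{s,\{x_1,x_2\}}$ with $Z_b$ finite and reduced. At a corresponding point, $Y$ is \'etale over the variety of all $(b,x_1,x_2)$ with $x_1\neq x_2$ in $Z_b$. The latter is a projective bundle over an open subset of $\Sigma\times P^2$, so $\varphi$ is smooth there. The diagonal of $P^2$ has codimension $r\geq2$. Therefore $K_2$ is the image of $\pi_1(\Phi)$ for a general fiber $\Phi$ of $\varphi$, and it is finitely generated.

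The blow-up $Q$ of the diagonal of $P^2$ parametrizes triples $(x_1,x_2,\xi)$, where $\xi$ has length two and cycle $x_1+x_2$. The lines in the spaces $\pr_{s,\xi}$ form a Grassmann bundle over $\Sigma\times Q$. Let $\mathcal L$ be its open subset of lines contained in $B'$. For $\lambda\in\mathcal L$ over $(s,x_1,x_2,\xi)$, let
$$
C_\lambda=\{y\in Y\mid y \text{ lies over }\lambda\text{ and }\varphi(y)=(s,x_1,x_2)\}.
$$
These sets form a proper family over $\mathcal L$, because $Y\to B'$ is finite. By Lemma \ref{line} there is $\lambda_0\in\mathcal L$ with $x_1=x_2$, and then $C_{\lambda_0}\subset F$. Choose disjoint tubular neighborhoods of the components of $F$. By properness, $C_\lambda$ lies in their union for all $\lambda$ near $\lambda_0$.

Take such a $\lambda$ which is a general line over a general point of $\Sigma\times Q$. Then $C_\lambda$ is the preimage of $\lambda$ under $\Phi\to\pr_{s,\xi}$. By (L), it is connected and $\pi_1(C_\lambda)\to\pi_1(\Phi)$ is onto. It lies in the tubular neighborhood of a single component $F_0$, so the image of $\pi_1(F_0)$ contains $K_2$. Base points do not matter here, since $K_2$ is normal.

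Finally, the quotient of $F$ by the group $S_{N-2}$ permuting $x_3,\dots,x_N$ is homeomorphic to the part of $\cD$ over $B'$, which is connected. So $S_{N-2}$ permutes the components of $F$ transitively. As it preserves $\varphi$, the assertion holds for all of them.
\end{proof}

\begin{theorem}\label{nilpotent}
Suppose that $\pi_1(\Sigma)$ and $\pi_1(P)$ are abelian. Then $G$ has a finite normal subgroup with nilpotent quotient of class at most two, and $H^1(\Sigma\times P^N)\to H^1(Y)$ is surjective.
\end{theorem}

\begin{proof}
Let $\widetilde Y$ be the universal cover of $Y$, and let $\Pi$ be the group of all lifts to $\widetilde Y$ of elements of $S_N$. Thus $\Pi/G=S_N$ and $\widetilde Y/\Pi=B'$. Let $K\subset K_2$ be the kernel of $G\to\pi_1(\Sigma\times P^N)$. It is normal in $\Pi$, and $G/K$ is abelian. We call \emph{reflection} a lift of a transposition having a fixed point. Reflections have order two.

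We first show that every reflection $\tau$ centralizes $K$. After conjugation we may assume that $\tau$ lifts $(12)$. By uniqueness of lifts, $\tau$ fixes pointwise a connected component $\widetilde F_0$ of the preimage of some $F_0$. The stabilizer of $\widetilde F_0$ in $G$ is the image of $\pi_1(F_0)$, so it contains $K$ by Lemma \ref{key}. For $k\in K$, the element $k\tau k^{-1}$ is then another lift of $(12)$ fixing $\widetilde F_0$ pointwise. Hence it equals $\tau$.

Let $R$ be the subgroup generated by the reflections. By Proposition \ref{smooth} it is also the subgroup generated by all elements with a fixed point. Armstrong's theorem \cite{Armstrong} identifies the quotient by this subgroup with the fundamental group of the orbit space. So $\Pi/R=\pi_1(B')=\pi_1(\Sigma)$, and
$$
G_0:=G\cap R=\ker\bigl(G\to\pi_1(\Sigma)\bigr).
$$
In particular $K\subset R$, and $K$ is central in $R$. The group $G_0$ is finitely generated, being an extension of $\pi_1(P)^2$ by $K_2$. It is nilpotent, since $G_0/K$ is abelian. Hence $K$ is a finitely generated abelian group.

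As $R$ is generated by involutions, $H_1(R,\Q)=0$. Since $G_0$ is normal of finite index in $R$, the space $H_1(G_0,\Q)$ has no non-zero $R$-invariants. The image of $K$ in it is invariant, hence zero. So $[G_0,G_0]$ has finite index in $K$.

Conjugation by an element of $G$ multiplies each element of $G_0$ by an element of $K$, which is central in $G_0$. It therefore fixes all commutators of $G_0$. Thus $G$ acts trivially on $K/K_{\rm tors}$, and $G/K_{\rm tors}$ has class at most two. Moreover $K$ maps to zero in $H_1(G,\Q)$, which gives the last assertion.
\end{proof}

\section{The covering attached to an algebraic subspace}

Let $A$, $L$, $W$ and $n$ be as in Theorem \ref{main}. We may assume that $L$ is very ample. Choose a degree-preserving algebraic projector $\varepsilon$ of $H^*(A)$ with kernel $H^0(A)\oplus W$. Its image $W'$ is a graded complement of $W$ in $H^{>0}(A)$, and it contains $H^1(A)$.

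We recall a fact on symmetric functions. For $j\leq d$, the product $\sigma_d(\alpha_1)\cdots\sigma_d(\alpha_j)$ is a non-zero multiple of the symmetrization of $\alpha_1\otimes\dots\otimes\alpha_j\otimes1\otimes\dots\otimes1$, plus terms involving fewer than $j$ factors of $A^d$. It follows that
\begin{equation}\label{newton}
\sigma_d\colon\Sym H^{>0}(A)\longrightarrow H^*(A^d)^{S_d}
\end{equation}
is surjective, and bijective in degrees at most $d$.

In the setting of Section \ref{coverings}, a morphism $a\colon P\to A$ defines a trace map
$$
\tr\colon H^k(A)\to H^k(B),\qquad \tr\alpha=p_{B*}\bigl([\cZ]\cdot a^*\alpha\bigr).
$$

\begin{proposition}\label{construction}
There are integers $r>n$ and $m\geq(r+1)(n+2)$ with the following property. For all sufficiently large $N$ there are $\Sigma$, $P$, $\cE$ as in Section \ref{coverings}, satisfying \textup{(P$_m$)} and giving a covering of degree $N$, and a surjective morphism $a\colon P\to A$, such that
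\begin{itemize}
\item[(i)] $\pi_1(\Sigma)$ is abelian and $a$ induces an isomorphism of fundamental groups;
\item[(ii)] $\tr W=0$ and $\tr H^1(A)=H^1(B)$;
\item[(iii)] the algebra map $\Sym W'\to H^*(B)$ defined by $\tr$ is injective in degrees at most $n$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The base.} Let $\Sigma$ be a projective desingularization of the symmetric product $A^{(n)}$. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kollar}, so $\pi_1(\Sigma)=\pi_1(A^{(n)})=H_1(A,\Z)$. As $A^{(n)}$ is a rational homology manifold, $H^*(A^n)^{S_n}=H^*(A^{(n)})$ injects into $H^*(\Sigma)$. We regard $\sigma_n$ as a map $H^*(A)\to H^*(\Sigma)$.

This map is algebraic. Indeed, let $\Sigma'$ be a smooth projective model of $A^n$ with morphisms $\mu\colon\Sigma'\to\Sigma$ and $\mu'\colon\Sigma'\to A^n$. Then our map is $\frac1{n!}\mu_*\mu'^*\sum p_i^*$. Hence there is an algebraic class $\gamma\in H^{2g}(\Sigma\times A)$ inducing $\sigma_n\circ\varepsilon$.

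\smallskip
\emph{A bundle on $\Sigma\times A$.} A positive multiple of $\gamma$ is the Chern character of a virtual bundle $\kappa=[\cF']-[\cF'']$ of rank zero. Every twist of $\kappa$ by a line bundle has $c_i=0$ for $0<i<g$ and $c_g=c\gamma$, for one and the same rational number $c\neq0$.

Let $M$ be ample on $\Sigma$ and put $\cM=M\boxtimes L$. Choose a surjection $(\cM^{-j})^{\oplus r}\to\cF''$ with $r>\max(g,n)$, and let $\mathcal K$ be its kernel. For $e$ large, the rank $r$ bundle $\cF=(\cF'\oplus\mathcal K)\otimes\cM^{j+e}$ is globally generated. Its class is $\kappa\cdot[\cM^{j+e}]+r[\cM^e]$. So for any line bundle $\mathcal N$ on a variety mapping to $\Sigma\times A$ we have
\begin{equation}\label{chern}
c_g(\cF\otimes\mathcal N)=c\gamma+\binom rg\,c_1(\cM^e\otimes\mathcal N)^g .
\end{equation}
We fix $m=(r+1)(n+2)$.

\smallskip
\emph{Adjusting the degree.} Let $P_0=A\times\pr^{r-g}$, embedded by $H=L\boxtimes\oo(1)$. The number $\nu(\ell)=\int_{P_0}c_r(\cF|_{\{s\}\times A}\otimes H^\ell)$ is a polynomial in $\ell$ of degree $r$ with positive leading coefficient. Given a large $N$, let $\ell$ be the least positive integer with $\nu(\ell)\geq N+m^r(m+1)^r$. As $m^r$ and $(m+1)^r$ are coprime, we can write
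$$
\nu(\ell)-N=j_1m^r+j_2(m+1)^r,\qquad j_1,j_2\geq0,\quad j_1+j_2=O(\ell^{r-1}).
$$
Choose a set $J$ of $j_1+j_2$ general points of $P_0$ and a subset $J'$ of $j_2$ points. Let $\beta\colon P\to P_0$ be the blow-up of $J$, and let $E$ and $E'$ be the exceptional divisors over $J$ and $J'$. Let $a\colon P\to A$ be the projection. Then (i) holds. We put
$$
\cE=\cF\otimes\oo_P(\ell H-mE-E').
$$

Let $d$ be the least positive integer with $\binom{d+r}r\geq |J|$, so that $d=O(\ell^{1-1/r})$. Forms of degree $d$ restrict to a space of dimension at least $\binom{d+r}r$ on $P_0$, so $J$ and $J'$ impose independent conditions on them. Their ideal sheaves in the ambient projective space are therefore $(d+1)$-regular. Hence $(d+1)H-E'$ is globally generated on $P$, and $H_1=(d+2)H-E$ is very ample. We have
$$
\ell H-mE-E'=mH_1+\bigl((d+1)H-E'\bigr)+\bigl(\ell-m(d+2)-d-1\bigr)H,
$$
and the last coefficient is positive for large $N$. Then $\cE$ is a quotient of a sum of copies of $\oo_P(mH_1)$. The $m$-th power of a very ample bundle separates subschemes of length $m+1$, so (P$_m$) holds.

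\smallskip
\emph{The trace.} Put $D=mE+E'$. Then $\beta_*D^i=0$ for $0<i<r$, and $\beta_*(-D)^r=-(\nu(\ell)-N)[\mathrm{pt}]$. So the pushforward of $[\cZ]$ to $B\times P_0$ is
$$
c_r\bigl(\cF\otimes H^\ell\otimes\oo_{\pr(V)}(1)\bigr)-(\nu(\ell)-N)[B\times\mathrm{pt}].
$$
In particular the covering has degree $N$. The second term acts as zero on $H^{>0}(A)$. By (\ref{chern}), the pushforward of the first term to $B\times A$ is
$$
\ell^{r-g}c_g\bigl(\cF\otimes L^\ell\otimes\oo_{\pr(V)}(1)\bigr)
=\ell^{r-g}\Bigl(c\gamma+\binom rg\bigl((e+\ell)c_1(L)+t\bigr)^g\Bigr),
$$
where $t=c_1(M^e\boxtimes\oo_{\pr(V)}(1))\in H^2(B)$. Hence, for $\alpha\in H^k(A)$ with $k>0$,
\begin{equation}\label{trace}
\tr\alpha=c\,\ell^{r-g}\sigma_n(\varepsilon\alpha)+\lambda_k\deg_L(\alpha)\,t^{k/2}.
\end{equation}
Here $\lambda_k$ is a constant, and the second term is absent for odd $k$.

Both terms vanish on $W$. Moreover $\sigma_nH^1(A)=H^1(\Sigma)=H^1(B)$, so (ii) holds. Since $\dim\pr(V)\geq m$, the algebra $H^*(B)$ agrees with the polynomial ring $H^*(\Sigma)[t]$ in degrees at most $n$. Modulo $t$, the restriction of $\tr$ to $W'$ is a non-zero multiple of $\sigma_n$. So (iii) follows from (\ref{newton}).
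\end{proof}

\section{The varieties $X$ and their cup product}

We take the data of Proposition \ref{construction}, with Galois closure $Y$. Embed $B$ in a projective space and let $T\subset B$ be a general linear section of dimension $n$. By Lemma \ref{codim} we have $T\subset B^\circ$. By (L), the preimage $Y_T\subset Y$ of $T$ is smooth and connected, and $\pi_1(Y_T)=G$.

Let $X_0$ be an $S_N$-equivariant smooth projective compactification of $Y_T$ on which the projections extend to morphisms $\pi\colon X_0\to T$ and $x_i\colon X_0\to P$. Put
$$
f_0=(a\circ x_1,\dots,a\circ x_N)\colon X_0\longrightarrow A^N .
$$

\begin{lemma}\label{sum}
For every $\alpha\in H^*(A)$ we have $f_0^*\sigma_N(\alpha)=\pi^*(\tr\alpha|_T)$.
\end{lemma}

\begin{proof}
The composite $X_0\to A^N\to A^{(N)}$ factors through the morphism $b\mapsto a_*[Z_b]$ on $T$. Since $\sigma_N(\alpha)$ comes from $A^{(N)}$, we have $f_0^*\sigma_N(\alpha)=\pi^*\delta$ for some $\delta$. Each map $(\pi,x_i)$ has degree $(N-1)!$ onto $\cZ|_T$. Applying $\pi_*$ gives $N!\,\delta=N\,(N-1)!\,\tr\alpha|_T$.
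\end{proof}

The next lemma says that no relation in low degrees involves only the base and $n$ of the points.

\begin{lemma}\label{few}
The pullback $H^j(B\times P^n)\to H^j(X_0)$ by $(\pi,x_1,\dots,x_n)$ is injective for $j\leq n$.
\end{lemma}

\begin{proof}
Let $P^n_*\subset P^n$ be the set of $n$-tuples of distinct points. Its complement has codimension $r>n$. The points $(b,x_1,\dots,x_n)\in B\times P^n_*$ with all $x_i\in Z_b$ form a projective bundle over $\Sigma\times P^n_*$. Its fibers are linear subspaces of $\pr(V)$ of dimension at least $m-rn>n$. Let $\cZ_n$ be its open part over $B^\circ$. By Lemma \ref{codim}, the complement of $\cZ_n$ has codimension at least $m-rn>n$.

Removing a closed subset of codimension greater than $n$ from a smooth variety does not change $H^j$ for $j\leq n$. Together with the projective bundle formula, this gives $H^j(B\times P^n)\cong H^j(\cZ_n)$ in these degrees.

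The map $\cZ_n\to B$ has finite fibers. By (L), the preimage $\cZ_{n,T}$ of $T$ is smooth and connected, and $H^j(\cZ_n)\to H^j(\cZ_{n,T})$ is injective. Let $U\subset X_0$ be the open set where $x_1,\dots,x_n$ are distinct. Then $U\to\cZ_{n,T}$ is a proper, surjective and generically finite morphism of smooth varieties, so it is injective on rational cohomology. Thus a non-zero class in $H^j(B\times P^n)$ is non-zero on $U$, and hence on $X_0$.
\end{proof}

\begin{proposition}\label{kernel}
In degrees at most $n$, the kernel of $f_0^*$ is the ideal $I$ generated by $\sigma_N(W)$.
\end{proposition}

\begin{proof}
Lemma \ref{sum} gives $I\subset\ker f_0^*$. Both spaces are $S_N$-stable. Fix $j\leq n$. By the K\"unneth formula, $H^j(A^N)$ is spanned by the $S_N$-translates of $H^j(A^n)$, pulled back from the first $n$ factors. This subspace is fixed by the group $S_{N-n}$ permuting the other factors. So every irreducible constituent of $H^j(A^N)$ has a non-zero $S_{N-n}$-invariant vector. It therefore suffices to show that an $S_{N-n}$-invariant class $z\in H^j(A^N)$ with $f_0^*z=0$ lies in $I$.

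By (\ref{newton}), the algebra of invariants $H^*(A^n)\otimes H^*(A^{N-n})^{S_{N-n}}$ is generated over $H^*(A^n)$ by the classes $\sum_{i>n}p_i^*\alpha$. Hence it is also generated by the classes $\sigma_N(\alpha)$. Modulo $I$, the class $z$ is thus the image under $1\otimes\sigma_N$ of some $u\in H^*(A^n)\otimes\Sym W'$ of degree $j$. By Lemma \ref{sum}, $f_0^*z$ is the image of $u$ under
$$
H^*(A^n)\otimes\Sym W'\longrightarrow H^*(P^n)\otimes H^*(B)\longrightarrow H^*(X_0).
$$
In degree $j$ the first arrow is injective by Proposition \ref{construction}, and the second by Lemma \ref{few}. So $u=0$ and $z\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{kernel}, $f_0^*$ is injective on $H^1$. The space $H^1(X_0)$ injects into $H^1(Y_T)=H^1(Y)$. By Theorem \ref{nilpotent} it is therefore spanned by the pullbacks of $H^1(\Sigma)$ and of $H^1(P^N)=H^1(A^N)$. The former is contained in the latter, by Proposition \ref{construction}(ii) and Lemma \ref{sum}. So $f_0$ has properties (i) and (ii).

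The group $\pi_1(X_0)$ is a quotient of $G$. Hence it has a finite normal subgroup whose quotient $\overline G$ is finitely generated and nilpotent of class at most two. In particular it is virtually polycyclic, so it has a torsion-free subgroup $\Gamma$ of finite index. Let $X\to X_0$ be the corresponding \'etale covering and let $f$ be the induced map to $A^N$.

The group $\Gamma$ embeds in $\overline G$ with finite index, which gives (iii). Subgroups of finite index in a finitely generated nilpotent group have the same first Betti number, so (i) still holds. Finally (ii) is preserved, because $H^*(X_0)\to H^*(X)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
The map $\sigma_N$ is injective and algebraic. So the conditions are necessary by Proposition \ref{necessary}, applied to $A^N$, and by Lemma \ref{semisimple}. They are sufficient by Theorem \ref{main}. In (ii) we first replace the algebraic subspace by its intersection with $\ker\deg_L$, which is algebraic and has the same $(k,0)$-part.
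\end{proof}

\begin{remark}
The varieties $X$ have no fibration over a curve of genus at least two, since $\pi_1(X)$ is nilpotent. They have maximal Albanese dimension, since $H^{n,0}(A^n)$ injects into $H^{n,0}(X)$ by Lemma \ref{few}. If $2\leq k\leq n$ and $W$ is the kernel of $\deg_L$ on $H^k(A)$, then $\ker\psi_k$ consists exactly of the sums $\sigma_N(\omega)$ with $\omega\in H^{k,0}(A)$. These are relations of the kind found in \cite{BPS}.
\end{remark}

\section{Nilpotent groups and their Hodge structures}

\begin{proof}[Proof of Corollary \ref{structures}]
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{necessary}. If $W\subset H^2(A)$ is algebraic, then $\{p_1^*w-p_2^*w\mid w\in W\}\subset H^2(A^2)$ is algebraic, isomorphic to $W$ and $L\boxtimes L$-null. So (iii) implies (ii) by Theorem \ref{main}.

Condition (iii) is preserved by direct sums. An irreducible polarizable Hodge structure of CM type and weight two is either $\Q(-1)$ or of dimension one over a CM field. The first is spanned by a divisor class, and the second is covered by Lemma \ref{cm} when it is effective.

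Let $T$ be the rational transcendental lattice of a projective K3 surface $S$. By \cite{KS} there are an abelian variety $A$ and an algebraic map $u\colon H^2(S)\to H^2(A)$ which is injective on $T$. The orthogonal projector $p$ onto $T$ is algebraic. If $u^t$ is the transpose of $u$, then $p\,u^t$ maps onto $T$. So $u(T)$ is the image of the algebraic map $u\,p\,u^t$, and it is algebraic by Lemma \ref{semisimple}.
\end{proof}

Recall that a finitely generated torsion-free nilpotent group of class at most two is determined up to commensurability by the pair $(H,W)$ of the introduction. Indeed, its rational Lie algebra is $H^\vee\oplus W^\vee$, with bracket dual to the inclusion $W\subset\bigwedge^2H$. The pair of $\Gamma^{[N]}$ is $(H^{\oplus N},\sigma_N(W))$. If the group is $\pi_1(X)$, the pair is $(H^1(X),\ker\rho_2)$.

\begin{proof}[Proof of Corollary \ref{groups}]
Let us conjugate the given Hodge structure on $H$ by the real points of the identity component of its Hodge group. All the resulting Hodge structures have the same polarization, and $W$ remains a sub-Hodge structure. By \cite{Mumford1}, one of them is of CM type. So we may assume that $H=H^1(A)$ with $A$ of CM type. As in Remark \ref{null}, $W$ is $L$-null for some $L$.

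By \cite{CM}, every rational Hodge class on an abelian variety of CM type is algebraic. Applying this to a Hodge projector onto $W$, we see that $W$ is algebraic. For all large $N$, Theorem \ref{main} now gives a surface whose fundamental group is commensurable with $\Gamma^{[N]}$. A suitable finite \'etale covering has the required group.
\end{proof}

If $\Gamma$ is the largest torsion-free two-step nilpotent quotient of the fundamental group of a smooth projective variety, then $W$ is algebraic by Proposition \ref{necessary}, and \cite{CM} is not needed. The case of curves already shows a new phenomenon.

\begin{proposition}\label{forced}
Let $\Gamma$ be the two-step nilpotent quotient of the fundamental group of a smooth projective curve of genus $g\geq2$, and let $N$ be odd. Every compact K\"ahler manifold whose fundamental group has finite index in $\Gamma^{[N]}$ satisfies $\dim\ker\psi_2=\binom g2$. Such manifolds exist for all large $N$.
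\end{proposition}

\begin{proof}
Existence has just been proved. Here $H$ carries a symplectic form $Q$, and $W$ is the kernel of $Q\colon\bigwedge^2H\to\Q$. We work with complex coefficients. Let $U=\C^N$ and $q=\sum e_i\otimes e_i$. For a manifold $X$ as in the statement, $H^1(X)=H\otimes U$ and $\ker\rho_2=W\otimes q$.

The non-zero elements of least rank in $W\otimes q$ are the $(\alpha\wedge\beta)\otimes q$ with $\langle\alpha,\beta\rangle$ an isotropic plane. The smallest subspace of $H\otimes U$ supporting such an element is $\langle\alpha,\beta\rangle\otimes U$. Every line of $H$ is the intersection of two isotropic planes. Hence an automorphism of $H\otimes U$ preserving $W\otimes q$ permutes the subspaces $\alpha\otimes U$, and so it is a tensor product of automorphisms of $H$ and $U$.

Apply this to the action of $\C^*$ with weight $1$ on $H^{1,0}(X)$ and weight $0$ on $H^{0,1}(X)$. Its derivative has the form $u\otimes1+1\otimes u'$. It is semisimple with only two eigenvalues, so $u$ or $u'$ is scalar. If $u$ were scalar, then $H^{1,0}(X)=H\otimes U'$ with $2\dim U'=N$, which is impossible.

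Thus $H^{1,0}(X)=H'\otimes U$ and $H^{0,1}(X)=H''\otimes U$, with $\dim H'=\dim H''=g$. The induced action on $H$ preserves the line spanned by $Q$. As $Q$ is non-degenerate, this forces $H'$ and $H''$ to be isotropic. Therefore $\ker\psi_2=\bigwedge^2H'\otimes q$.
\end{proof}

\section{On the Hodge conjecture for abelian varieties}

In this section we prove Theorem \ref{hodge}. Under the Hodge conjecture every sub-Hodge structure of $H^k(A)$ is algebraic, so (i) implies (ii) by Theorem \ref{main}. \emph{From now on we assume \textup{(ii)}.} For $k>2$, Theorem \ref{char} only gives information on holomorphic forms, and our task is to show that this is enough.

\begin{lemma}\label{agree}
Let $\phi\colon H^k(A)\to H^k(A')$ be a morphism of Hodge structures, where $A$ and $A'$ are abelian varieties. Then $\phi$ agrees on $H^{k,0}(A)$ with an algebraic map. If $k=2$, then $\phi$ is algebraic.
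\end{lemma}

\begin{proof}
The case $k\leq 1$ is classical. For $k\geq2$, let $W$ be the graph of $\phi$ in $H^k(A)\oplus H^k(A')\subset H^k(A\times A')$. Put $W_0=W\cap\ker\deg_L$ for an ample $L$ on $A\times A'$. By assumption $W_0$ is stably realizable, and hence so is $W_0^{k,0}=W^{k,0}$. By Theorem \ref{char} and Lemma \ref{semisimple} there is an algebraic $W_1\subset H^k(A)\oplus H^k(A')$ with $W_1^{k,0}=W^{k,0}$. If $k=2$ we can take $W_1=W$, because $W_0$ is then algebraic and $W/W_0$ is spanned by a divisor class.

Let $p$ and $p'$ be the two projections of $W_1$, and let $s$ be algebraic with $psp=p$. For $x\in H^{k,0}(A)$ we have $s(x)\in W^{k,0}$ and $ps(x)=x$. Thus $p's(x)=\phi(x)$. If $W_1=W$, this holds for all $x$.
\end{proof}

Let $\Hg(A)\subset GL(H^1(A))$ be the Hodge group. It is connected and reductive, and it is the group fixing all Hodge classes on all powers of $A$. Let $\Hg'(A)\supset\Hg(A)$ be the group fixing all algebraic classes on these powers. By Tannaka duality for the category of Section 1, every rational class fixed by $\Hg'(A)$ is algebraic (cf. \cite{Andre}). So the equality $\Hg'(A)=\Hg(A)$ implies the Hodge conjecture for all powers of $A$.

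The group $\Hg'(A)$ commutes with $\End^0(A)$. The center of $\Hg(A)(\C)$ lies in $\End^0(A)\otimes\C$, so $\Hg'(A)$ centralizes it.

\begin{lemma}\label{identity}
An element of $\Hg'(A)(\C)$ which preserves the Hodge decomposition of $H^1(A,\C)$ belongs to $\Hg(A)(\C)$. Moreover, $\Hg(A)$ is the identity component of $\Hg'(A)$.
\end{lemma}

\begin{proof}
Let $\alpha\in H^{2p}(A^j)$ be a Hodge class. Pull it back by the addition map of $A^j$, and let $\tilde\alpha$ be the K\"unneth component in $H^p\otimes H^p$. The component of $\tilde\alpha$ in $H^{p,0}\otimes H^{0,p}$ has cup product $\alpha$, as one checks on monomials in $1$-forms.

A polarization identifies $H^p\otimes H^p$ with $\End H^p$, and it matches algebraic classes with algebraic maps. Under this identification the above component describes the restriction to $H^{p,0}$. By Lemma \ref{agree}, some algebraic class in $H^p\otimes H^p$ has the same component. An element as in the statement fixes this class and each of its Hodge components. So it fixes $\alpha$, and the first assertion follows.

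Let $\mathfrak g\subset\mathfrak g'$ be the two Lie algebras, and write $\mathfrak g'=\mathfrak g\oplus\mathfrak q$ as rational representations of $\Hg(A)$. These are Hodge structures with types in $\{(1,-1),(0,0),(-1,1)\}$. By the first assertion $\mathfrak q^{0,0}=0$. For reasons of type, $\mathfrak g^{1,-1}$ and $\mathfrak g^{-1,1}$ then act trivially on $\mathfrak q$.

So the image of $\mathfrak g$ in $\End\mathfrak q$ consists of morphisms of Hodge structures. These commute with $\mathfrak g$, hence $[\mathfrak g,\mathfrak g]$ acts trivially on $\mathfrak q$. The center of $\mathfrak g$ acts trivially too, since it commutes with $\mathfrak g'$. Thus $\mathfrak q$ is of type $(0,0)$, and therefore zero.
\end{proof}

In particular $\Hg'(A)$ acts by conjugation on the adjoint group $\Hg(A)^{\ad}$. To deal with its components we use the classification of Satake and Deligne, in the following form \cite[2.3.7--2.3.10]{Deligne}.
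\begin{itemize}
\item[(D)] The simple factors of $\Hg(A)^{\ad}_\C$ are of classical type. For each $\Q$-simple factor $G_i$ of $\Hg(A)^{\ad}$ there are an abelian variety $A_i$ and an isomorphism $\Hg(A_i)^{\ad}\cong G_i$, compatible with the homomorphisms from the circle which define the Hodge structures, such that one of the following holds.
\begin{itemize}
\item[(a)] The derived group of $\Hg(A_i)$ is simply connected.
\item[(b)] Over $\C$ this derived group is a product of copies of $SO_{2d}$ with $d\geq4$, and each non-trivial irreducible constituent of $H^1(A_i,\C)$ is the standard representation of one of them.
\end{itemize}
\end{itemize}

\begin{lemma}\label{inner}
If $\Hg'(A)(\C)$ acts on $\Hg(A)^{\ad}_\C$ by inner automorphisms, then $\Hg'(A)=\Hg(A)$. This is the case if the derived group of $\Hg(A)$ is simply connected, and in particular if $A$ is of CM type.
\end{lemma}

\begin{proof}
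After multiplication by an element of $\Hg(A)(\C)$, a given element of $\Hg'(A)(\C)$ acts trivially on the adjoint group. It also centralizes the center, so it centralizes $\Hg(A)$. Hence it preserves the Hodge decomposition, and Lemma \ref{identity} applies. For the second assertion, the outer automorphism group of a product of simply connected simple groups of classical type acts faithfully on its center.
\end{proof}

In case (b) we must distinguish $SO_{2d}$ from $O_{2d}$. We do this by deforming the abelian variety.

\begin{lemma}\label{orthogonal}
Let $A_i$ be as in \textup{(b)}. There is an abelian variety $C$ of CM type such that every element of $\Hg'(A_i\times C)(\C)$ which is trivial on $H^1(C)$ acts on $(G_i)_\C$ by an inner automorphism.
\end{lemma}

\begin{proof}
Let $A_0$ be a simple factor of $A_i$ which is not of CM type. Its adjoint Hodge group is $G_i$. Let $K\subset\End^0(A_0)$ be maximal among the commutative subalgebras stable under a Rosati involution. Its centralizer is spanned by symmetric and antisymmetric elements, so it equals $K$. Hence the eigenspaces $V_\tau\subset H^1(A_0,\C)$ of $K$ are irreducible under $\Hg(A_0)$. They are Galois conjugate, so each is the standard representation of a factor $SO_{2d}$.

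The field $K$ has a positive involution. It is not totally real, since otherwise each $V_\tau$ would carry an invariant symplectic form. So $K$ is a CM field. Consider the two Hodge structures
$$
\Delta=\textstyle\bigwedge^{2d}_KH^1(A_0)\subset H^{2d}(A_0),\qquad S\subset\Sym^2_KH^1(A_0)\subset H^2(A_0\times A_0),
$$
where $\Sym^2_K$ is the ordinary symmetric square and $S$ is the subspace fixed by the derived group. Both have dimension one over $K$. By Lemma \ref{cm}, they are the images of morphisms of Hodge structures from $H^{2d}(C)$ and $H^2(C)$, for some $C$ of CM type. The second morphism is algebraic by Lemma \ref{agree}.

To treat the first, put $A_0$ in the connected universal family of polarized abelian varieties with the given action of $K$ and a sufficiently high level structure. The base has positive dimension, since $A_0$ is not of CM type. The derived Hodge group of a very general member $A_t$ is the restriction of scalars of a special unitary group, so it is simply connected. The same is true for $A_t\times C$, which satisfies the Hodge conjecture by Lemma \ref{inner}. The Hodge structure $\Delta$ is constant in the family. So our morphism extends to a flat family of morphisms of Hodge structures $H^{2d}(C)\to H^{2d}(A_t)$. These are algebraic for very general $t$, and hence for all $t$ by specialization.

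An element as in the statement commutes with both algebraic maps, so it is trivial on $\Delta$ and on $S$. It also commutes with $K$. Thus on each $V_\tau$ it preserves the invariant quadratic form and has determinant one. It therefore acts by an inner automorphism on each simple factor of $(G_i)_\C$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{hodge}]
Let $A$ be any abelian variety. Take the $A_i$ given by (D), and let $C$ be the product of the abelian varieties provided by Lemma \ref{orthogonal}. Put $A'=A\times\prod A_i\times C$. By the compatibility in (D), the projections give an isomorphism $\Hg(A')^{\ad}\cong\prod\Hg(A_i)^{\ad}$.

Let $x\in\Hg'(A')(\C)$. We have $\Hg'(C)=\Hg(C)$ by Lemma \ref{inner}, and $\Hg(A')\to\Hg(C)$ is onto. After multiplying $x$ by an element of $\Hg(A')(\C)$, we may thus assume that it is trivial on $H^1(C)$. Then $x$ acts by an inner automorphism on every $\Hg(A_i)^{\ad}_\C$, by Lemma \ref{inner} in case (a) and by Lemma \ref{orthogonal} in case (b). So $\Hg'(A')=\Hg(A')$ by Lemma \ref{inner}. The Hodge conjecture holds for $A'$, and hence for its factor $A$.
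\end{proof}

\end{document}
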